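\documentclass[aps,prl,reprint,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Collective excitations of two-dimensional SU($N$) Fermi gases beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the collisionless modes of a harmonically trapped two-dimensional (2D) SU($N$) Fermi gas beyond mean-field theory. We solve Landau's kinetic equation in the trap exactly for arbitrary density-independent Landau parameters, and we evaluate these parameters at order $1/N$. This gives the zero-temperature quadrupole frequency in elementary closed form. The formula is correct through order $1/N$ without expansion in $\lambda=(N-1)\chi$, for $0<\lambda<6$, where $\chi=-1/\ln(k_Fa_{2D})$. It is also correct through order $\chi^2$ for every $N$. Correlations lower the quadrupole frequency and shift the breathing frequency upward by an $N$-dependent amount. The low-temperature collisional damping of the quadrupole mode is not proportional to $N-1$, but peaks at $\lambda\approx0.87$.
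\end{abstract}

\maketitle

Alkaline-earth-like fermions make the number $N$ of spin components an experimental control parameter~\cite{Cazalilla,Pagano}. Each atom interacts equally with the $N-1$ other components, so a small scattering amplitude can have a large collective effect. He \emph{et al.}~\cite{He} demonstrated this in 2D layers of $^{173}$Yb. They saw the quadrupole frequency fall and its damping grow with $N$, while the breathing frequency stayed at twice the dipole frequency. They described the frequencies with a Hartree potential and a scaling ansatz~\cite{Odelin}, and argued that the damping is proportional to $N-1$.

The theory of these modes was developed mainly for two components. It includes the mean-field quadrupole frequency~\cite{Ghosh,Vogt}, moment solutions of the Boltzmann equation~\cite{Baur,Chiacchiera}, and the anomalous breaking of the symmetry that protects the breathing mode~\cite{Pitaevskii,Hofmann}. More is known for the uniform 2D gas: the Landau function at second order~\cite{Engelbrecht}, the energy at third order~\cite{Beane}, and the sum of ring diagrams~\cite{Kaiser}. Large-$N$ expansions have been applied to the effective mass and other bulk properties~\cite{Furnstahl,Chubukov,Yip}. To our knowledge, however, no controlled correction to the mean-field quadrupole frequency of the trapped 2D gas is available. Low-order perturbation theory is insufficient for SU(6), because $(N-1)\chi$ exceeds one in Ref.~\cite{He}.

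In this Letter, we obtain that correction to all orders in $(N-1)\chi$. We first find the complete mode spectrum of a trapped 2D Fermi liquid with constant Landau parameters, without an ansatz. We then compute the Landau parameters at order $1/N$ and include their density dependence. Lastly, we calculate the collisional damping with the screened interaction. All derivations are given in the Supplementary notes.

We set $\hbar=m=k_B=1$ and consider a repulsive contact interaction in an isotropic trap of frequency $\omega_d$. Each component contains $N_{2d}\gg1$ atoms. As in Ref.~\cite{He}, $E_F=k_F^2/2=\omega_d\sqrt{2N_{2d}}$ refers to the ideal gas. The couplings are
\begin{equation}
\chi=-\frac{1}{\ln(k_Fa_{2D})}>0,\qquad \lambda=(N-1)\chi ,
\end{equation}
with the convention that the two-body pole lies at energy $-1/a_{2D}^2$. We work within Landau's theory, taking the limit of large $N_{2d}$ first. The sign $\simeq$ means that the omitted terms are \emph{both} $O(N^{-2})$ at fixed $\lambda$ and $O(\chi^3)$ at fixed $N$.

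Our main result is the zero-temperature quadrupole frequency. For $0<\lambda<6$,
\begin{equation}
\frac{\omega_q^2}{\omega_d^2}\simeq 2+\frac{2}{1+\lambda}
-\lambda\chi\left[\frac{S}{1+\lambda}+\frac{2B}{(1+\lambda)^2}\right].
\label{main}
\end{equation}
With $b=1+2\lambda$ and $\Lambda=\ln(2+2\lambda)$, the functions are
\begin{align}
S&=\frac{1}{b^3}\left(\frac32+7\lambda+\frac{4\lambda^3}{1+\lambda}\right)+\frac{12\lambda^2\Lambda}{b^4},\label{S}\\
B&=\frac{13}{12}-\ln2-\frac14\ln(1+\lambda)+2\lambda K,\label{B}\\
K&=\frac{(1+\lambda)\Lambda}{b^2}-\frac{1}{2b}.\label{K}
\end{align}
The first two terms of Eq.~(\ref{main}) are the mean-field result~\cite{Ghosh,He}. Both $S$ and $B$ are positive, so the correction always lowers the frequency. At weak coupling and any $N$,
\begin{equation}
\frac{\omega_q^2}{\omega_d^2}\simeq 4-2\lambda+2\lambda^2-\left(\frac{11}{3}-2\ln2\right)\lambda\chi+O(\lambda^3,\lambda^2\chi).
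\end{equation}
For $N=2$ the coefficient of $\chi^2$ is $2\ln2-5/3\approx-0.28$, whereas the mean-field formula gives $+2$.

To derive Eq.~(\ref{main}), we describe a density mode by a function $u({\bf r},\theta)=\sum_lu_l({\bf r})e^{il\theta}$ on the local Fermi circle $|{\bf p}|=k(r)$, where $\theta$ is the direction of ${\bf p}$. In terms of the spin-symmetric Landau parameters $F_l=F_{-l}$, define
\begin{equation}
\kappa_l=\frac{1+F_l}{1+F_1},\qquad m^*=1+F_1 .
\end{equation}
Thus $\kappa_1=1$, while $\kappa_0$ and $\kappa_2$ measure the stiffness against compression and shear. The linearized collisionless equation is
\begin{equation}
\partial_tu_l=-\kappa_l(Du)_l,\quad
D={\bf p}\cdot\nabla_{\bf r}-\frac{\omega_d^2}{\kappa_0}\,{\bf r}\cdot\nabla_{\bf p}.
\label{kin}
\end{equation}

If the $\kappa_l$ are positive constants, the Fermi surface in phase space is a three-sphere after rescaling. Equation~(\ref{kin}) then splits into finite blocks labelled by $j=0,\frac12,1,\dots$ and by the angular momentum $M=-2j,-2j+2,\dots,2j$. The frequencies in each block are the eigenvalues of a symmetric tridiagonal matrix of size $2j+1$, with zero diagonal and off-diagonal elements
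\begin{equation}
\omega_d\sqrt{s(2j+1-s)\,\frac{\kappa_{l_s-1}\kappa_{l_s}}{\kappa_0}},\quad l_s=\frac M2-j+s,
\label{jacobi}
\end{equation}
for $s=1,\dots,2j$. These blocks exhaust the spectrum. The block $(j,M)=(\frac12,1)$ gives $\omega_d$ and the block $(1,0)$ gives $2\omega_d$, as symmetry requires. The block $(1,2)$ gives
\begin{equation}
\omega_q^2=2\omega_d^2\left(1+\frac{1+F_2}{1+F_0}\right).
\label{exactq}
\end{equation}
In particular, the scaling ansatz is exact for the 2D Hartree gas at $T=0$. Similar polynomial solutions occur for stellar disks~\cite{Kalnajs} and charged beams~\cite{Gluckstern}, and the role of $F_2$ is familiar from nuclear sum rules~\cite{Lipparini}.

At order $1/N$ we find, for all $l\ge1$,
\begin{equation}
F_l\simeq(-1)^{l+1}\frac{\lambda\chi}{2}\int_0^1dt\,t^{l-1}\left(\frac{1+t}{1+bt}\right)^2 ,
\label{Fl}
\end{equation}
so that $\kappa_2\simeq1-\lambda\chi S/2$. The compressional stiffness is
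\begin{equation}
\kappa_0\simeq1+\lambda+\lambda\chi\left[\frac32-\ln2+2\lambda K+\ln\frac{k}{k_F}\right].
\label{k0}
\end{equation}
The last logarithm breaks scale invariance and makes $\kappa_0$ depend on position. We show that the quadrupole frequency is an isolated eigenvalue of the $N=\infty$ problem for $0<\lambda<6$. Perturbation theory therefore applies, and it replaces Eq.~(\ref{exactq}) by its average with weight $r^2k^2$. This average is Eq.~(\ref{main}).

The same equation gives the breathing frequency,
\begin{equation}
\frac{\omega_b^2}{\omega_d^2}\simeq4+\frac{\lambda\chi}{1+\lambda}.
\label{breath}
\end{equation}
For $N=2$ and small $\chi$ this is the known anomalous shift $\chi^2\omega_d/4$~\cite{Hofmann}. Adding components at fixed $\chi$ increases the shift, which saturates near $\chi\omega_d/4$. Table~\ref{tab} evaluates the formulas at the coupling of Ref.~\cite{He}. The quadrupole shift from $2\omega_d$ is 22\% larger than its mean-field value for $N=2$, and 13\% larger for $N=6$.

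\begin{table}[b]
\caption{\textbf{Mode frequencies and damping for $\chi=1/4.3$.} The entries are values of the truncated formulas, with frequencies in units of $\omega_d$. The damping is a leading-order result and is only indicative at small $N$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$N$&$\lambda$&$\omega_q$, mean field&$\omega_q$, Eq.~(\ref{main})&$\omega_b$&$\Gamma_qE_F/T^2$\\\hline
2&0.233&1.903&1.882&2.011&0.11\\
4&0.698&1.783&1.748&2.024&0.17\\
6&1.163&1.710&1.673&2.031&0.17
\end{tabular}
\end{ruledtabular}
\end{table}

We finally consider damping at $\omega_d\ll T\ll E_F$. The number of collision partners grows as $N-1$, but these partners also screen the scattering amplitude by a factor $1+\lambda$. In addition, the repulsion expands the cloud and changes the share of the mode that resides in Fermi-surface shear. At leading order in $1/N$ and $T/E_F$, the collisional decay rate of the amplitude is
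\begin{equation}
\Gamma_q=\frac{2\pi\chi T^2}{E_F}\,\frac{\lambda}{(2+\lambda)(1+\lambda)^{3/2}} .
\label{damp}
\end{equation}
The linear law of Ref.~\cite{He} is recovered only for $\lambda\ll1$. At fixed $\chi$, $T$ and $E_F$, the rate peaks at $\lambda=(\sqrt{13}-1)/3\approx0.87$ and then decreases with $N$. The breathing mode has no shear component and is undamped at this order.

These results are systematic expansions, and the remainder estimates give orders rather than numerical bounds. We neglect shell structure, the finite layer thickness and tunneling between layers. Equation~(\ref{damp}) requires $\chi\ln(E_F/T)\ll1$ and a collision rate below the distance to neighboring modes. It excludes any collisionless dephasing from the thermal edge of the cloud. The data of Ref.~\cite{He} were taken at $T\approx0.42E_F$, so we do not claim a quantitative comparison with them. A test needs a colder sample.

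In conclusion, the collisionless spectrum of a trapped, scale-invariant 2D Fermi liquid is exactly solvable, and the SU($N$) gas admits a closed-form $1/N$ expansion around it. This yields the leading correlation corrections to the quadrupole and breathing frequencies and predicts a maximum of the collisional damping as a function of $N$. Together with the compressibility and the effective mass, the quadrupole frequency offers a measurement of the Landau parameter $F_2$.

\clearpage
\onecolumngrid
\renewcommand{\theequation}{M\arabic{equation}}
\setcounter{equation}{0}

\section*{\large Supplementary notes}

\noindent{\bf The kinetic equation and its exact solution.}
Let $f(\theta)=\sum_lf_le^{il\theta}$ be the Landau function averaged over the spin of one partner, and let $F_l=Nm^*f_l/2\pi$. Galilean invariance gives $m^*=1+F_1$. The local chemical potential obeys $d\mu_{\rm loc}=\kappa_0k\,dk$, so equilibrium in the trap requires
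\begin{equation}
\kappa_0\,k\nabla k=-\omega_d^2{\bf r}.
\label{equil}
\end{equation}
Near the Fermi surface the equilibrium quasiparticle energy satisfies $\varepsilon_0-\mu=(p^2-k^2)/2m^*$. Write $\delta n=\delta(\mu-\varepsilon_0)\nu$ and $u_l=(1+F_l)\nu_l$. Landau's equation becomes $\partial_t\nu+\{u,\varepsilon_0\}=0$. On the Fermi surface, Eq.~(\ref{equil}) gives $\{u,\varepsilon_0\}=Du/m^*$. This is Eq.~(\ref{kin}), and it holds for density-dependent $F_l$ as well.

The flow $D$ is tangent to the Fermi surface and preserves the measure $d^2r\,d\theta$. Let $\kappa$ be the operator that multiplies $u_l$ by $\kappa_l$. Then $\kappa D$ is antisymmetric in the inner product
\begin{equation}
\langle u,u'\rangle=\int d^2r\,\frac{d\theta}{2\pi}\;u^*\kappa^{-1}u' ,
\end{equation}
and the squared frequencies form the spectrum of the symmetric operator $H=-(\kappa D)^2$.

Now take constant $\kappa_l$, and put $\zeta=x+iy$, $\eta=p_x+ip_y$ and $\omega_0=\omega_d/\sqrt{\kappa_0}$. Equation~(\ref{equil}) gives $k^2=k_0^2(1-r^2/R^2)$ with $R=k_0/\omega_0$. The variables $Z_1=\zeta/R$ and $Z_2=\eta/k_0$ satisfy
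\begin{equation}
|Z_1|^2+|Z_2|^2=1,\qquad DZ_1=\omega_0Z_2,\qquad DZ_2=-\omega_0Z_1 ,
\end{equation}
and $d^2r\,d\theta$ is the uniform measure on this sphere.

Let ${\bf J}$ generate the group SU(2) acting on the doublet $(Z_1,Z_2)$. Then $iD=2\omega_0J_y$, up to a sign convention. A spatial rotation multiplies $Z_1$ and $Z_2$ by a common phase, whose charge is $M$. The harmonic index $l$ is the charge of $Z_2$ alone, so $l=J_z+M/2$. By the Peter--Weyl theorem, the square-integrable functions on the sphere decompose into exactly one spin-$j$ multiplet for each $M=-2j,-2j+2,\dots,2j$. Both $D$ and $\kappa$ preserve each multiplet. The frequencies are therefore the eigenvalues of $2\omega_0\kappa^{1/2}J_y\kappa^{1/2}$. The elements of $2J_y$ between neighboring $J_z$ states have modulus $\sqrt{s(2j+1-s)}$, and their phases can be absorbed in the basis. This proves Eq.~(\ref{jacobi}) and its completeness.

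\medskip
\noindent{\bf Isolation of the quadrupole mode.}
At $N=\infty$ we have $\kappa=1+\lambda P$, where $P$ projects on $l=0$. Consider the sector $M=2$, where $j=1,2,\dots$, and write the frequency as $2\omega_0X$. The eigenvalue problem is $(X-J_y)u=\lambda PJ_yu$. Either $X$ is an integer, or
\begin{equation}
\frac1\lambda=\sum_{\sigma=1}^{j}\frac{2\sigma^2c_\sigma}{X^2-\sigma^2},\qquad c_\sigma=\big[d^{\,j}_{\sigma1}(\pi/2)\big]^2 ,
\label{secular}
\end{equation}
where $d^{\,j}$ is Wigner's matrix. For $j=1$ we have $c_1=1/4$. The quadrupole root is $X_q^2=1+\lambda/2$, which lies in the interval $(1,4)$ when $0<\lambda<6$.

In this interval all terms of Eq.~(\ref{secular}) with $\sigma\ge2$ are nonpositive, so any root satisfies $X^2-1\le2\lambda c_1$. In terms of Legendre polynomials of $\cos\beta$,
\begin{equation}
d^{\,j}_{11}(\beta)=\frac{(1+\cos\beta)P_j'-\sin^2\!\beta\,P_j''}{j(j+1)},\qquad
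d^{\,j}_{11}(\pi/2)=P_j(0)+\frac{P_{j-1}(0)}{j+1}.
\end{equation}
Hence $c_1\le9/64$ for $j\ge3$. For $j=2$ we have $c_1=c_2=1/4$, and the $\sigma=2$ term is smaller than $-2/3$. Every other root in $(1,4)$ therefore obeys
\begin{equation}
X_q^2-X^2\ge\frac{7\lambda}{32}\quad(j\ge3),\qquad
X_q^2-X^2>\frac{\lambda^2}{3+2\lambda}\quad(j=2).
\label{gap}
\end{equation}
The quadrupole eigenvalue is thus simple and isolated in its sector.

\medskip
\noindent{\bf Landau parameters at order $1/N$.}
We consider a uniform gas, set its Fermi momentum to one, and write $g=2\pi\chi$. At fixed $N\chi$, the leading correction to the Hartree energy is the sum of ring diagrams~\cite{Furnstahl}. The second derivative of this energy with respect to the occupation numbers is the Landau function of the random-phase approximation~\cite{Rice}. On the Fermi surface it reads
\begin{equation}
f_{\alpha\beta}({\bf p},{\bf p}')=g-\delta_{\alpha\beta}W({\bf p}-{\bf p}',0)
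-\frac12\int\frac{d^2q\,d\Omega}{(2\pi)^3}\,W({\bf q},i\Omega)^2\,\Phi_{\bf p}\Phi_{{\bf p}'},
\label{rice}
\end{equation}
where
\begin{equation}
W=\frac{g}{1+Ng\Pi},\qquad
\Pi=\int_{p<1}\frac{d^2p}{(2\pi)^2}\,\Phi_{\bf p},\qquad
\Phi_{\bf p}=\frac{1}{q^2/2+{\bf p}\cdot{\bf q}+i\Omega}+\frac{1}{q^2/2-{\bf p}\cdot{\bf q}-i\Omega}.
\end{equation}
The second term of Eq.~(\ref{rice}) comes from differentiating one bubble twice, and the third from differentiating two different bubbles. After the spin average, both contribute to $F_l$ at order $1/N$.

In terms that are already of order $1/N$, we may replace $N\chi$ by $\lambda$ and $N\chi^2$ by $\lambda\chi$. This replacement also makes the results exact through $\chi^2$ for every $N$. The reason is that the exact second-order energy of a spin-symmetric distribution is the second-order ring term with its spin factor $N^2$ replaced by $N(N-1)$.

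We use elliptic coordinates, of a kind familiar from 2D ring sums~\cite{Kaiser}:
\begin{equation}
z=\frac q2+\frac{i\Omega}{q}=\cosh v,\qquad v=\xi+i\varphi,\qquad \xi>0,\quad|\varphi|<\frac\pi2,\qquad t=e^{-2\xi}.
\end{equation}
Since $\int_{p<1}d^2p\,(z+p_x)^{-1}=2\pi e^{-v}$ and $q=2\cosh\xi\cos\varphi$, the bubble depends on $\xi$ alone:
\begin{equation}
2\pi\Pi=1-\tanh\xi=\frac{2t}{1+t},\qquad W=g\,w(t),\qquad w(t)=\frac{1+t}{1+bt}.
\end{equation}
A static transfer with $q\le2$ has $\xi=0$. The exchange term in Eq.~(\ref{rice}) is thus the constant $-g\delta_{\alpha\beta}/(1+\lambda)$ and affects only $l=0$.

After averaging over the direction of ${\bf q}$, the measure is
\begin{equation}
\frac{d^2q\,d\Omega}{(2\pi)^3}\;\to\;\frac{2q^2|\sinh v|^2}{(2\pi)^2}\,d\xi\,d\varphi .
\label{measure}
\end{equation}
Let $\vartheta$ be the angle between ${\bf p}$ and ${\bf q}$. The series $(\cosh v-\cos\vartheta)^{-1}=\sum_le^{-|l|v+il\vartheta}/\sinh v$ gives the harmonics of $\Phi_{\bf p}$,
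\begin{equation}
\Phi_{\pm l}=\frac1q\left[\frac{(-1)^le^{-lv}}{\sinh v}+\frac{e^{-lv^*}}{\sinh v^*}\right],\qquad l\ge0 .
\end{equation}
With $U=e^{-2i\varphi}$ we have $\sinh v^*/\sinh v=(U-t)/(1-tU)$, and therefore
\begin{equation}
q^2|\sinh v|^2\,\Phi_l^2=2(-t)^l+2\,{\rm Re}\left[(tU)^l\,\frac{U-t}{1-tU}\right].
\end{equation}
The expression in brackets is analytic for $|U|\le1$. Its average over $\varphi$ is its value at $U=0$, namely $-t\delta_{l0}$. The last term of Eq.~(\ref{rice}) thus contributes to $Nf_l/2\pi$ the amount
\begin{equation}
-\frac{\lambda\chi}{2}\int_0^1\frac{dt}{t}\,w(t)^2\left[(-t)^l-t\delta_{l0}\right].
\label{AL}
\end{equation}
For $l\ge1$ the original integral converges absolutely, and we obtain Eq.~(\ref{Fl}). At $\lambda\to0$ it gives $F_l=(-1)^{l+1}\lambda\chi/2l$, including the known second-order effective mass~\cite{Engelbrecht}. It follows that $\kappa_2\simeq1+F_2-F_1\simeq1-\lambda\chi S/2$, with
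\begin{equation}
S=\int_0^1\frac{(1+t)^3}{(1+bt)^2}\,dt=\frac1{b^4}\int_1^{1+b}\frac{(y+2\lambda)^3}{y^2}\,dy .
\end{equation}
Evaluating the last integral gives Eq.~(\ref{S}).

\medskip
\noindent{\bf Compressibility.}
For $l=0$, Eq.~(\ref{AL}) has a logarithmic divergence that renormalizes $g$. We therefore take $\kappa_0$ from the energy. Through second order, the energy density is~\cite{Engelbrecht,Beane}
\begin{equation}
\frac{Nk^4}{16\pi}\left[1+\lambda+\left(\tfrac34-\ln2\right)\lambda\chi\right],
\end{equation}
with the couplings evaluated at the local Fermi momentum $k$.

The remaining rings are ultraviolet finite. Their integrand is $h(L)/2$, where $h(L)=\ln(1+\lambda L)-\lambda L+\lambda^2L^2/2$, $L=1-\tau$ and $\tau=\tanh\xi$. Integrating Eq.~(\ref{measure}) over $\varphi$ gives
\begin{equation}
\frac1{4\pi}\cosh^2\!\xi\,(1+4\sinh^2\!\xi)\,d\xi=\frac1{4\pi}\,d\!\left[\frac{\tau}{(1-\tau^2)^2}\right].
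\end{equation}
We integrate by parts using $h'=\lambda^3L^2/(1+\lambda L)$. The boundary terms vanish, and these rings contribute $k^4\lambda^3K/8\pi$ with
\begin{equation}
K=\int_0^1\frac{\tau\,d\tau}{(1+\tau)^2(1+\lambda-\lambda\tau)} .
\end{equation}
Partial fractions give Eq.~(\ref{K}). In terms of the density per component $\rho=k^2/4\pi$, the energy density is
\begin{equation}
\mathcal E\simeq N\pi\rho^2e,\qquad e=1+\lambda+\lambda\chi\left[\tfrac34-\ln2+2\lambda K\right].
\end{equation}
This is the ring sum studied in Ref.~\cite{Kaiser}. Its third-order coefficient $2K(0)=2\ln2-1$ agrees with the large-$N$ part of Eq.~(5.32) of Ref.~\cite{Beane}.

Since $d\chi/d\ln k=\chi^2$, we have $de/d\ln\rho\simeq\lambda\chi/2$, and the second derivative is negligible. Hence $\kappa_0=(2\pi N)^{-1}d^2\mathcal E/d\rho^2\simeq e+3\lambda\chi/4$. Expanding the local value of $\lambda$ about $k=k_F$ gives Eq.~(\ref{k0}).

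The compressibility sum rule provides a check to all orders in $\lambda$. Equations~(\ref{rice}) and (\ref{AL}) give
\begin{equation}
\kappa_0=\frac1{m^*}+\frac{Nf_0}{2\pi}\simeq1+\lambda+\lambda\chi\left[C+\frac1{1+\lambda}+\frac12\int_0^1\frac{1-w^2}{t}\,dt\right],
\end{equation}
where $C$ is independent of $\lambda$ and is fixed by renormalization. The integral equals $4\lambda(1+\lambda)\Lambda/b^2+2\lambda^2/[b(1+\lambda)]$. The bracket is then $C+1+2\lambda K$, which has the same dependence on $\lambda$ as Eq.~(\ref{k0}).

\medskip
\noindent{\bf Frequencies in the trap.}
A quadrupole kick creates the deformation $u=\zeta\eta$, which is the $j=1$ eigenfunction of $H$ at $N=\infty$. We now allow $\kappa_0$ to depend on $r$. The variation of $\kappa_2$ across the cloud is beyond our order. Using $D\zeta=\eta$ and $D\eta=-\omega_d^2\zeta/\kappa_0$, we find
\begin{equation}
\kappa D(\zeta\eta)=\kappa_2\eta^2-\omega_d^2\zeta^2,\qquad
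H(\zeta\eta)\simeq2\omega_d^2\left[1+\frac{\kappa_2}{\kappa_0(r)}\right]\zeta\eta .
\label{Hu}
\end{equation}
The unperturbed eigenvalue is isolated, so the Rayleigh quotient of $\zeta\eta$ gives $\omega_q^2$ with an error of second order in $1/N$. This quotient is the average of the factor in Eq.~(\ref{Hu}) with weight $r^2k^2\,d^2r$.

Only $\ln k$ has to be averaged, and it already carries a factor $\lambda\chi$. We may therefore use the mean-field profile. With $y=k^2/k_0^2$ the normalized weight is $6y(1-y)\,dy$, so $\langle\ln y\rangle=-5/6$. All moments of $\ln y$ are finite, so the edge does not spoil the expansion. The normalization $N_{2d}=k_0^2R^2/8$ gives $k_0=k_F(1+\lambda)^{-1/4}$. Hence
\begin{equation}
\left\langle\ln\frac{k}{k_F}\right\rangle=-\frac5{12}-\frac14\ln(1+\lambda),\qquad
\langle\kappa_0\rangle\simeq1+\lambda+\lambda\chi B .
\end{equation}
Expanding $2+2\kappa_2/\langle\kappa_0\rangle$ gives Eq.~(\ref{main}).

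At fixed $N$ and small $\chi$, the gaps in Eq.~(\ref{gap}) are themselves small, and the error must be checked separately. By Eq.~(\ref{Hu}), the part of $H(\zeta\eta)$ orthogonal to $\zeta\eta$ is $O(\chi^2)$, and at this order it is a pure $l=1$ function. Modes at a distance of order $\chi$ or more then shift the eigenvalue by $O(\chi^4/\chi)=O(\chi^3)$. The only closer mode has $j=2$. At $\chi=0$ its $l=1$ component is proportional to $d^{\,2}_{10}(\pi/2)=0$, so this component is $O(\chi)$. Its coupling to $\zeta\eta$ is therefore $O(\chi^3)$, which bounds the resulting shift even in the case of degeneracy. Equation~(\ref{main}) thus holds through order $\chi^2$.

To see that $B>0$, write
\begin{equation}
2\lambda K-\frac14\ln(1+\lambda)=\lambda\int_0^1\left[\frac{2\tau}{(1+\tau)^2}-\frac14\right]\frac{d\tau}{1+\lambda-\lambda\tau}.
\end{equation}
Both factors increase with $\tau$, and the first has the positive mean $2\ln2-5/4$. The integral is positive by Chebyshev's inequality, so $B>13/12-\ln2>0$.

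For the breathing mode take $u={\bf r}\cdot{\bf p}$. Equation~(\ref{equil}) gives, without approximation,
\begin{equation}
\kappa Du=\kappa_0k^2-\omega_d^2r^2,\qquad
Hu=\omega_d^2\left[4+\frac{d\ln\kappa_0}{d\ln k}\right]u .
\end{equation}
By Eq.~(\ref{k0}), $d\ln\kappa_0/d\ln k\simeq\lambda\chi/(1+\lambda)$ is constant. Thus $u$ is an eigenfunction to our accuracy, which proves Eq.~(\ref{breath}) without a gap condition.

\medskip
\noindent{\bf Collisional damping.}
At leading order in $1/N$, atoms in different spin states scatter with amplitude $W$. At low temperature the relevant collisions transfer a momentum $q<2k$ and an energy of order $T$, so $W=g/(1+\lambda)$.

We first need the local relaxation rate $\gamma_2$ of the deformation $\psi=\eta^2$. Denote the Fermi function by $n_i$, and put $\Delta\psi=\psi_1+\psi_2-\psi_3-\psi_4$. The norm of $\psi$ is $k^4/2\pi$, and the linearized collision integral gives
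\begin{equation}
\frac{k^4}{2\pi}\gamma_2=\frac{N-1}{4T}\int\frac{d^2p_1\,d^2p_2\,d^2p_3}{(2\pi)^6}\,2\pi W^2\,
\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\,n_1n_2(1-n_3)(1-n_4)\,|\Delta\psi|^2 .
\end{equation}
Let ${\bf P}$ be the total momentum. Let $Q$ be the modulus of the relative momentum, and $\alpha,\alpha'$ its angles to ${\bf P}$ before and after the collision. Then $|\Delta\psi|^2=16Q^4\sin^2(\alpha-\alpha')$. Define
\begin{equation}
X=\frac{Q^2/2+P^2/8-\mu_{\rm loc}}{T},\qquad Y=\frac{PQ}{2T},\qquad y=Y\cos\alpha,\qquad y'=Y\cos\alpha',
\end{equation}
where $\mu_{\rm loc}$ is now measured from the Hartree potential. The occupation factor is $[4(\cosh X+\cosh y)(\cosh X+\cosh y')]^{-1}$. The integral below converges at $Y\sim1$, so we may set $Q=k$ in the prefactors. This gives
\begin{equation}
\gamma_2=\frac{16\pi\lambda\chi}{(1+\lambda)^2}\frac{T^2}{k^2}\,I,\qquad
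I=\int dX\int_0^\infty Y\,dY\int\frac{d\alpha\,d\alpha'}{(2\pi)^2}\,
\frac{\sin^2(\alpha-\alpha')}{4(\cosh X+\cosh y)(\cosh X+\cosh y')} .
\end{equation}
We change variables from the angles to $y,y'$ and put $s=Y^2$. The weight of a given pair $(y,y')$ is the integral of a total derivative,
\begin{equation}
\frac1{2\pi^2}\int_{\max(y^2,y'^2)}^\infty\frac{s(y^2+y'^2)-2y^2y'^2}{s^2\sqrt{(s-y^2)(s-y'^2)}}\,ds
=\frac1{\pi^2}\left[\frac{\sqrt{(s-y^2)(s-y'^2)}}{s}\right]_{\max(y^2,y'^2)}^{\infty}=\frac1{\pi^2}.
\end{equation}
Since $\int dy\,[2(\cosh X+\cosh y)]^{-1}=X/\sinh X$, we obtain $I=\pi^{-2}\int dX\,X^2/\sinh^2X=1/3$. Therefore
\begin{equation}
\gamma_2(r)=\frac{16\pi}{3}\,\frac{\lambda\chi}{(1+\lambda)^2}\,\frac{T^2}{k(r)^2}.
\end{equation}
This agrees with the general even-harmonic collision matrix of Ref.~\cite{Boeve}, evaluated for the constant amplitude $W$.

By Eq.~(\ref{Hu}), the $N=\infty$ eigenmode is $u=\zeta\eta+(\eta^2-\omega_d^2\zeta^2)/i\omega_q$. Its two parts have equal norms, so $\langle u,u\rangle=2\int r^2k^2\,d^2r$. The terms $\zeta\eta$ and $\zeta^2$ are collision invariants, and only $\eta^2$ relaxes. First-order perturbation theory in the collision operator gives
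\begin{equation}
\Gamma_q=\frac{\int\gamma_2k^4\,d^2r}{2\omega_q^2\int r^2k^2\,d^2r}
=\frac{3\gamma_2(0)\,k_0^2}{2\omega_q^2R^2}=\frac{3\gamma_2(0)}{4(2+\lambda)} .
\end{equation}
Inserting $k_0^2=2E_F/\sqrt{1+\lambda}$ yields Eq.~(\ref{damp}). Its derivative with respect to $\lambda$ vanishes when $3\lambda^2+2\lambda-4=0$, which locates the maximum. The breathing eigenmode contains only the harmonics $l=0,\pm1$, which collisions conserve, so the same perturbation theory gives it no damping.

\end{document}
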